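\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Fis}{\mathcal{I}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Was}{\mathcal{W}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ng}{\bar{\nabla}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nonlocal diffusion as a gradient flow]{Nonlocal diffusion as a gradient flow:\\ a semigroup proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

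\begin{abstract}
A theorem of Warren states that the relative entropy has a unique gradient flow, in the sense of an entropy dissipation inequality, for the nonlocal Wasserstein metric built from a singular jump kernel and a probability measure $\pi$ on $\mathbb{R}^d$ or $\mathbb{T}^d$. We prove existence in about a page, under weaker hypotheses, from the spectral theorem and Fatou's lemma. Uniqueness follows from Gigli's convexity argument whenever the square root of the Fisher information is an a.e.\ upper gradient.

The original statement also asserts uniqueness without this condition. That assertion is false: we give an example which meets all of its hypotheses and has a continuum of explicit solutions. We show that the upper gradient condition is necessary for uniqueness, and that it holds when the density of $\pi$ is locally bounded above and away from zero.
\end{abstract}

\maketitle
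\tableofcontents

Let $X$ be $\mathbb{R}^d$ or $\mathbb{T}^d$, let $\pi$ be a probability measure on $X$, and let $\eta$ be a symmetric kernel, possibly singular on the diagonal. Warren \cite{W} studies the equation
\begin{equation}\tag{$\dagger$}\label{eq:pde}
\partial_t u_t(x)=\int_X\big(u_t(y)-u_t(x)\big)\eta(x,y)\,d\pi(y)
\end{equation}
as the gradient flow of the relative entropy $\Ent=\Ent(\cdot\mid\pi)$ for a nonlocal Wasserstein metric $\Was$. Write $\Fis$ for the nonlocal Fisher information. The main theorem of that paper \cite[Thm.~32]{W} makes two assertions about each $\rho_0$ of finite entropy, under Assumption \ref{as:full} below.
\begin{enumerate}
\item[(W1)] Exactly one absolutely continuous curve starting at $\rho_0$ satisfies, for all $T>0$,
\begin{equation}\tag{EDI}\label{eq:edi}
\Ent(\rho_T)+\frac12\int_0^T\big(|\dot\rho_t|^2+\Fis(\rho_t)\big)\,dt\le\Ent(\rho_0).
\end{equation}
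\item[(W2)] If $\sqrt{\Fis}$ is an a.e.\ upper gradient for $\Ent$, then exactly one curve of maximal slope starts at $\rho_0$.
\end{enumerate}
Theorem \ref{thm:main} gives a short proof of (W2), of the existence in (W1), and of the uniqueness in (W1) under the hypothesis of (W2). \emph{We do not prove the uniqueness in \textup{(W1)} unconditionally, because it is false} (Proposition \ref{prop:counter}). The added hypothesis cannot be weakened: for a given pair $(\eta,\pi)$, (W1) holds for every $\rho_0$ if and only if $\sqrt{\Fis}$ is an a.e.\ upper gradient (Proposition \ref{prop:necessary}).

Section \ref{sec:intro} outlines the argument and reviews earlier work, and Section \ref{sec:prelim} fixes the definitions. The proof of the theorem is contained in Sections \ref{sec:unique} and \ref{sec:exist}. Section \ref{sec:ug} gives the counterexample and states two complements on the upper gradient condition. These are proved in Appendix \ref{sec:deferred} and play no part in the proof of the theorem.

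\section{Introduction}\label{sec:intro}

\subsection{Formal outline of the argument}

Put $\ng f(x,y)=f(y)-f(x)$ and $dJ=\eta\,d\pi\,d\pi$. Equation \eqref{eq:pde} is the heat equation of the quadratic form $\En(f,g)=\frac12\iint\ng f\,\ng g\,dJ$, so along a solution $\rho_t=u_t\pi$ we expect
\[
-\frac{d}{dt}\Ent(\rho_t)=\En(u_t,\log u_t)=\Fis(\rho_t).
\]
It is also a continuity equation with flux $-\ng u_t\,J$, and the action of this flux equals $\Fis(\rho_t)$. Since $\Was$ is an infimum of actions, $|\dot\rho_t|^2\le\Fis(\rho_t)$. Together these two facts give \eqref{eq:edi}.

Existence thus needs a chain rule along one curve only. The spectral theorem supplies that curve, differentiable in $L^2(\pi)$, however singular $\eta$ may be. It remains to truncate the initial density and to move the logarithm away from zero. Uniqueness, in contrast, needs a chain rule along competing curves, and such a chain rule can fail.

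\subsection{Motivation and related work}

\subsubsection*{Earlier proofs of existence}
The metric $\Was$ is due to Erbar \cite{E}, who built on the theory for finite Markov chains (see Maas \cite{M}). For translation-invariant kernels with suitable heat kernel bounds, Erbar identified the semigroup with the gradient flow of the entropy. Warren \cite{W} constructs the flow for general $(\eta,\pi)$ by a finite volume scheme on the torus, a compactness and stability theory for curves, periodization, and an exhaustion of $\mathbb{R}^d$. The form $\En$ appears in \cite[Sec.~7]{W}, but is not used there for existence.

The closest later work is by Hoeksema, Rossi and Tse \cite{HRT}. They obtain solutions of the dissipation inequality for a much wider class of gradient systems, by cutting off the kernel and passing to the limit from the theory for bounded kernels in \cite{PRST}. Our proof keeps $\eta$ and $\pi$ fixed. It needs neither an existence theory for approximate gradient flows nor a compactness theorem for curves of measures.

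\subsubsection*{The heat flow as a starting point}
The strategy of running the $L^2$ heat flow and bounding its metric speed by the Fisher information comes from the local theory of Gigli, Kuwada and Ohta \cite{GKO} and Ambrosio, Gigli and Savar\'e \cite{AGS14}. The truncation of the initial density is also used in \cite{AGS14}. In the nonlocal setting the speed bound is immediate from the definition of $\Was$. The uniqueness argument is Gigli's \cite{G}, and is the one used in \cite[Prop.~24]{W}; we include it for completeness.

\subsubsection*{Failure of uniqueness}
It is known that solutions can fail to be unique when the test functions are not dense in the energy space. See \cite{CM} for Zhikov's example in the local case. For jump processes, \cite[Ex.~1.3]{HRT} uses a kernel which vanishes on pairs of points on opposite sides of the origin. Such a kernel is excluded by Warren's hypotheses of positivity and approximate translation invariance. Our example uses the same mechanism, but places the degeneracy in $\pi$, so that $\eta$ is positive and exactly translation invariant. The positive uniqueness results of \cite{HRT} concern curves with bounded densities, a restriction we do not impose.

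\section{Preliminaries}\label{sec:prelim}

\subsection{Kernel and reference measure}

Let $G=\{(x,y)\in X\times X:x\neq y\}$. All double integrals are over $G$ unless indicated otherwise. The following is assumed throughout, and is all that Theorem \ref{thm:main} requires.

\begin{assumption}\label{as:basic}
The measure $\pi$ belongs to $\mathcal{P}(X)$. The kernel $\eta:G\to[0,\infty)$ is Borel and is symmetric on $\supp\pi$, and
\[
M:=\sup_{x\in\supp\pi}\int(1\wedge|x-y|^2)\,\eta(x,y)\,d\pi(y)<\infty.
\]
\end{assumption}

The hypotheses of \cite[Thm.~32]{W} are stronger, and read as follows.

\begin{assumption}\label{as:full}
Assumption \ref{as:basic} holds, $\pi\ll\mathrm{Leb}$, and:
\begin{enumerate}
\item[(a)] for $f\in C_b(X)$, the map $x\mapsto\int f(y)(1\wedge|x-y|^2)\eta(x,y)\,d\pi(y)$ is continuous on $\supp\pi$;
\item[(b)] the contribution of $\{y:|x-y|\notin[1/R,R]\}$ to the integral defining $M$ tends to $0$ as $R\to\infty$, uniformly in $x\in\supp\pi$;
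\item[(c)] $\eta$ is continuous and strictly positive on $G$;
\item[(d)] for small $\delta>0$ there is $S$ such that $\eta(x-z,y-z)\le S\eta(x,y)$ whenever $|z|<\delta$, and $S\to1$ as $\delta\to0$.
\end{enumerate}
\end{assumption}

The measure $dJ=\eta(x,y)\,d\pi(x)\,d\pi(y)$ on $G$ is symmetric and locally finite. For $u\ge0$ it satisfies
\begin{equation}\label{eq:M}
\iint(1\wedge|x-y|^2)\big(u(x)+u(y)\big)\,dJ\le2M\int u\,d\pi.
\end{equation}

\subsection{Entropy, action and Fisher information}

Let $\theta(a,b)=\int_0^1a^rb^{1-r}dr$ be the logarithmic mean on $[0,\infty)^2$. It is continuous and concave, it vanishes when $ab=0$, and $\theta(a,b)\le(a+b)/2$. With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, the function $(w,a,b)\mapsto w^2/\theta(a,b)$ is convex and lower semicontinuous. Hence so is
\[
\Lambda(a,b):=(a-b)^2/\theta(a,b)=(a-b)(\log a-\log b).
\]
Put $h(r)=r\log r-r+1\ge0$. For functions $u\ge0$ on $X$ and $w$ on $G$, write $\hat u(x,y)=\theta(u(x),u(y))$ and
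\[
\Ent(u)=\int h(u)\,d\pi,\qquad
\Fis(u)=\frac12\iint\Lambda\big(u(x),u(y)\big)\,dJ,\qquad
\Act(u,w)=\frac12\iint\frac{w^2}{\hat u}\,dJ.
\]
These functionals are convex, and
\begin{equation}\label{eq:AI}
\Act(u,-\ng u)=\Fis(u).
\end{equation}

For $\rho=u\pi\in\mathcal{P}(X)$ we set $\Ent(\rho)=\Ent(u)$ and $\Fis(\rho)=\Fis(u)$; both are $+\infty$ if $\rho\not\ll\pi$. The relative entropy $\Ent$ is narrowly lower semicontinuous, and strictly convex where finite. For a locally finite signed measure $\bv=wJ$ on $G$ we set $\Act(\rho,\bv)=\Act(u,w)$, where $u\pi$ is the absolutely continuous part of $\rho$. If $\bv\not\ll J$ we set $\Act(\rho,\bv)=\infty$. This agrees with \cite[Def.~8]{W}: if the singular part of $\rho$ is carried by a $\pi$-null set $N$, then one of the two arguments of $\theta$ in that definition vanishes on $N\times X$, and the other on $X\times N$. Densities depending on time are always taken jointly measurable.

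\subsection{Continuity equation and metric}

A narrowly continuous curve $(\rho_t)$ in $\mathcal{P}(X)$ solves the \emph{continuity equation} with a Borel family of fluxes $(\bv_t)$ if
\begin{equation}\label{eq:ce}
\int\varphi\,d\rho_t-\int\varphi\,d\rho_s=\frac12\int_s^t\!\!\iint\ng\varphi\,d\bv_r\,dr
\qquad\text{for all }s<t\text{ and }\varphi\in C_c^\infty(X).
\end{equation}
We only use fluxes with $\int_s^t\sqrt{\Act(\rho_r,\bv_r)}\,dr<\infty$. For these the right side converges absolutely, by \eqref{eq:M} and the Cauchy--Schwarz inequality, and \eqref{eq:ce} is the integrated form of the distributional equation in \cite{E,W}. A \emph{weak solution} of \eqref{eq:pde} is a curve $\rho_t=u_t\pi$ which solves \eqref{eq:ce} with $\bv_t=-\ng u_t\,J$. Define
\[
\Was^2(\mu,\nu)=\inf\Big\{\int_0^1\Act(\rho_t,\bv_t)\,dt:\ (\rho,\bv)\text{ solves \eqref{eq:ce}},\ \rho_0=\mu,\ \rho_1=\nu\Big\}.
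\]
Reversing, rescaling and concatenating curves shows that $\Was$ is symmetric and satisfies the triangle inequality. Averaging curves shows that $\Was^2$ is jointly convex.

An \emph{AC curve} is a narrowly continuous curve with $\Was(\rho_s,\rho_t)\le\int_s^tm$ for some locally integrable $m$. Its metric speed $|\dot\rho_t|=\lim_{s\to t}\Was(\rho_s,\rho_t)/|t-s|$ exists for a.e.\ $t$ \cite[Thm.~1.1.2]{AGS}. Suppose $(\rho,\bv)$ solves \eqref{eq:ce} and $a(t)=\Act(\rho_t,\bv_t)$ is locally integrable. Rescaling $[s,t]$ to $[0,1]$ gives $\Was^2(\rho_s,\rho_t)\le(t-s)\int_s^ta$, so $\Was(\rho_s,\rho_t)\le\frac12\int_s^t(1+a)$. Thus $\rho$ is an AC curve, and at Lebesgue points of $a$ we get
\begin{equation}\label{eq:speed}
|\dot\rho_t|^2\le\Act(\rho_t,\bv_t)\qquad\text{for a.e.\ }t.
\end{equation}

\subsection{Curves of maximal slope}

For an AC curve, write
\[
\Dis_s^t(\rho)=\frac12\int_s^t\big(|\dot\rho_r|^2+\Fis(\rho_r)\big)\,dr.
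\]
The curve is \emph{admissible} on $[0,T]$ if $\Dis_0^T(\rho)+\int_0^T\Ent(\rho_t)\,dt<\infty$.

\begin{defn}\label{def:ug}
We call $\sqrt{\Fis}$ an \emph{a.e.\ upper gradient} if every admissible curve satisfies
\begin{equation}\label{eq:ug}
|\Ent(\rho_s)-\Ent(\rho_t)|\le\int_s^t\sqrt{\Fis(\rho_r)}\,|\dot\rho_r|\,dr\qquad\text{for a.e.\ }s<t.
\end{equation}
An AC curve is a \emph{curve of maximal slope} if $\Ent(\rho_t)$ is non-increasing and $\Ent(\rho_t)+\Dis_s^t(\rho)\le\Ent(\rho_s)$ for a.e.\ $s<t$.
\end{defn}

The admissible curves are the ones covered by the chain rule stated in \cite[Prop.~29]{W}. Asking for \eqref{eq:ug} only along these curves, rather than along all AC curves, can only strengthen our uniqueness statement.

\section{Uniqueness of curves of maximal slope}\label{sec:unique}

\begin{prop}[Gigli's argument]\label{prop:unique}
Suppose that $\sqrt{\Fis}$ is an a.e.\ upper gradient and $\Ent(\rho_0)<\infty$. Then at most one AC curve starting at $\rho_0$ satisfies \eqref{eq:edi} for a.e.\ $T>0$. In particular, at most one curve of maximal slope starts at $\rho_0$.
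\end{prop}

\begin{proof}
Let $\rho$ and $\rho'$ be two such curves, and let $\mu=(\rho+\rho')/2$. By convexity of $\Was^2$, $\Fis$ and $\Ent$, the curve $\mu$ is admissible on every $[0,T]$, and $\Dis_0^T(\mu)\le\frac12\Dis_0^T(\rho)+\frac12\Dis_0^T(\rho')$. By \eqref{eq:ug} and Young's inequality, for a.e.\ $T$ we have $\Ent(\mu_s)\le\Ent(\mu_T)+\Dis_0^T(\mu)$ for a.e.\ $s<T$. Let $s\downarrow0$ and use lower semicontinuity, then apply \eqref{eq:edi} to $\rho$ and $\rho'$:
\[
\Ent(\rho_0)\le\Ent(\mu_T)+\Dis_0^T(\mu)\le\Ent(\mu_T)+\Ent(\rho_0)-\tfrac12\Ent(\rho_T)-\tfrac12\Ent(\rho'_T).
\]
Strict convexity forces $\rho_T=\rho'_T$ for a.e.\ $T$, and hence for all $T$ by continuity.

A curve of maximal slope satisfies $\Ent(\rho_T)+\Dis_s^T(\rho)\le\Ent(\rho_s)\le\Ent(\rho_0)$ for a.e.\ $s<T$. Letting $s\downarrow0$ gives \eqref{eq:edi} for a.e.\ $T$.
\end{proof}

\section{Existence by way of the Dirichlet form}\label{sec:exist}

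Consider the form
\[
\En(f,g)=\frac12\iint\ng f\,\ng g\,dJ\qquad\text{on}\qquad\mathcal{F}=\{f\in L^2(\pi):\En(f,f)<\infty\}.
\]
By \eqref{eq:M}, $\mathcal{F}$ contains $C_c^\infty(X)$, so it is dense in $L^2(\pi)$. By Fatou's lemma, $f\mapsto\En(f,f)$ is lower semicontinuous on $L^2(\pi)$, so the form is closed. A closed, densely defined, nonnegative symmetric form is represented by a self-adjoint operator $L\le0$ \cite[Sec.~1.3]{FOT}; that is, $D(L)\subset\mathcal{F}$ and $\int gLf\,d\pi=-\En(f,g)$ for $f\in D(L)$ and $g\in\mathcal{F}$.

Let $P_t=e^{tL}$. By the spectral theorem, for $f\in L^2(\pi)$ the curve $f_t=P_tf$ in $L^2(\pi)$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. For $t>0$ it satisfies $f_t\in D(L)$ and
\begin{equation}\label{eq:heat}
\int g\,\partial_tf_t\,d\pi=-\En(f_t,g)\qquad\text{for all }g\in\mathcal{F}.
\end{equation}

\begin{lem}\label{lem:phi}
Let $\Phi:\mathbb{R}\to\mathbb{R}$ be convex with Lipschitz derivative, and let $f\in L^2(\pi)$. Then
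\[
\int\Phi(f_T)\,d\pi+\int_0^T\En\big(f_t,\Phi'(f_t)\big)\,dt=\int\Phi(f)\,d\pi,
\]
and the integrand in $t$ is nonnegative.
\end{lem}

\begin{proof}
The functional $f\mapsto\int\Phi(f)\,d\pi$ is $C^1$ on $L^2(\pi)$, with gradient $\Phi'(f)$. Since $\Phi'$ is Lipschitz, $\Phi'(f_t)\in\mathcal{F}$ for $t>0$. Since it is non-decreasing, $\En(f_t,\Phi'(f_t))\ge0$. Take $g=\Phi'(f_t)$ in \eqref{eq:heat}, integrate over $[s,T]$, and let $s\downarrow0$.
\end{proof}

The choice $\Phi(r)=r$ shows that $P_t$ preserves mass, and $\Phi(r)=(r\wedge0)^2$ shows that it preserves nonnegativity. Consequently $P_t$ extends to a strongly continuous contraction semigroup on $L^1(\pi)$ with the same two properties.

\begin{thm}[Existence and uniqueness]\label{thm:main}
Suppose that Assumption \ref{as:basic} holds, and let $\rho_0=u_0\pi\in\mathcal{P}(X)$ have finite entropy. Put $u_t=P_tu_0$ and $\rho_t=u_t\pi$.
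\begin{enumerate}
\item[(i)] The curve $(\rho_t)_{t\ge0}$ is an AC curve and a weak solution of \eqref{eq:pde}, and
\[
\Ent(\rho_t)+\Dis_s^t(\rho)\le\Ent(\rho_s)\qquad\text{for all }0\le s\le t.
\]
In particular, it satisfies \eqref{eq:edi} for all $T>0$.
\item[(ii)] If $\sqrt{\Fis}$ is an a.e.\ upper gradient, then it is the only AC curve starting at $\rho_0$ which satisfies \eqref{eq:edi}, and it is the unique curve of maximal slope starting at $\rho_0$.
\end{enumerate}
\end{thm}

\begin{proof}
The functions $u_t$ are probability densities, continuous in $t$ with values in $L^1(\pi)$. Set
\[
u^n_t=P_t(u_0\wedge n)+1/n.
\]
Since $P_t(u_0\wedge n)$ increases to $u_t$, we have $0<u^n_t\le u_t+1$, and $u_t^n\to u_t$ both a.e.\ and in $L^1(\pi)$.

\emph{Step 1: entropy dissipation.} Apply Lemma \ref{lem:phi} to $f=u_0\wedge n$, with $\Phi(r)=h(r+1/n)$ for $r\ge0$, continued along its tangent line for $r<0$. This gives
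\begin{equation}\label{eq:approx}
\Ent(u^n_T)+\int_0^T\Fis(u^n_t)\,dt=\Ent(u^n_0).
\end{equation}
Since $h(u_0^n)\le1+h(u_0+1)\in L^1(\pi)$, the right side tends to $\Ent(u_0)$. Fatou's lemma on the left gives $\Ent(u_T)+\int_0^T\Fis(u_t)\,dt\le\Ent(u_0)$. Applying this to the initial density $u_s$ yields
\begin{equation}\label{eq:diss}
\Ent(u_t)+\int_s^t\Fis(u_r)\,dr\le\Ent(u_s)\qquad(0\le s\le t).
\end{equation}

\emph{Step 2: the continuity equation.} Let $\varphi\in C_c^\infty(X)$ and $0<s<t$, and put $m_r(x,y)=u_r(x)+u_r(y)+2$. By \eqref{eq:heat},
\begin{equation}\label{eq:pair}
\int\varphi\,(u^n_t-u^n_s)\,d\pi=-\frac12\int_s^t\!\!\iint\frac{\ng u^n_r}{\sqrt{m_r}}\cdot\sqrt{m_r}\,\ng\varphi\,dJ\,dr.
\end{equation}
The second factor belongs to $L^2((0,t)\times G,\,dr\,dJ)$ by \eqref{eq:M}. As for the first, the bound $\widehat{u^n_r}\le m_r/2$ gives
\[
\iint\frac{|\ng u^n_r|^2}{m_r}\,dJ\le\Fis(u^n_r).
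\]
By \eqref{eq:approx}, the first factor is therefore bounded in the same $L^2$ space. It converges a.e.\ to $\ng u_r/\sqrt{m_r}$, and hence also weakly. So \eqref{eq:pair} holds with $u$ in place of $u^n$, and extends to $s=0$ by continuity. This is \eqref{eq:ce} with $\bv_r=-\ng u_r\,J$. By \eqref{eq:M}, these measures are locally finite and depend continuously on $r$.

\emph{Step 3: conclusion.} By \eqref{eq:AI}, $\Act(\rho_r,\bv_r)=\Fis(u_r)$, which is integrable by \eqref{eq:diss}. By \eqref{eq:speed}, $\rho$ is then an AC curve with $|\dot\rho_r|^2\le\Fis(u_r)$ a.e. Hence $\Dis_s^t(\rho)\le\int_s^t\Fis(u_r)\,dr$, and (i) follows from \eqref{eq:diss}. Part (ii) follows from (i) and Proposition \ref{prop:unique}.
\end{proof}

\section{The role of the upper gradient condition}\label{sec:ug}

\subsection{A counterexample to unconditional uniqueness}

In the example below, mass can pass from one side of the origin to the other in two ways. It can jump across directly, or it can travel through the origin by infinitely many ever shorter jumps. Smooth test functions cannot tell these routes apart. For the densities we use, only the first route contributes to the Fisher information.

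\begin{prop}\label{prop:counter}
On $X=\mathbb{T}^1$ there are a measure $\pi$ and a translation-invariant kernel $\eta$ satisfying Assumption \ref{as:full}, and a measure $\rho_0$ with $\frac12\le\frac{d\rho_0}{d\pi}\le\frac32$, such that a continuum of distinct AC curves starting at $\rho_0$ satisfy \eqref{eq:edi} for all $T>0$.
\end{prop}

\begin{proof}
\emph{Step 1: the data.} Identify $\mathbb{T}^1$ with $(-\frac12,\frac12]$. For $n\ge3$ let $B_n^\pm=\pm4^{-n}[5,6]$. Let $\pi$ be normalized Lebesgue measure on the union of these intervals, so that $p_n:=\pi(B_n^\pm)$ is a constant multiple of $4^{-n}$. Choose a continuous $\omega:(0,\infty)\to[0,1]$ with
\[
\omega(4r)=\omega(r),\qquad\omega=1\text{ on }[\tfrac72,\tfrac{19}4],\qquad\omega=0\text{ on }[5,12].
\]
This is possible because $[3,12]$ is a period and $[\frac72,\frac{19}4]\subset(3,5)$. Put
\[
\eta(x,y)=1+\omega(|x-y|)\,|x-y|^{-5/2}.
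\]
This kernel is symmetric, continuous, positive and translation invariant, which gives (c), and (d) with $S=1$. The function $z\mapsto|z|^2\eta(z,0)$ is integrable and $\pi$ has bounded density. This gives $M<\infty$ and (b). It also gives (a), since the convolution of an integrable function with a bounded one is continuous.

A point of $B_n^\pm$ and a point of $B_k^\mp$ with $k\ge n$ are at a distance lying in $4^{-n}[5,12]$. A point of $B_{n+1}^\pm$ and a point of $B_n^\pm$ are at a distance lying in $4^{-n}[\frac72,\frac{19}4]$. Therefore
\begin{equation}\label{eq:eta}
\eta=1\ \text{ on }B_n^\pm\times B_k^\mp,\qquad\quad\eta\ge(5\cdot4^{-n})^{-5/2}\ \text{ on }B_{n+1}^\pm\times B_n^\pm.
\end{equation}

\emph{Step 2: two fluxes with the same divergence.} Let $\zeta=\pm1$ on $B_n^\pm$, and let $\varphi\in C^\infty(\mathbb{T}^1)$. Since $\eta=1$ wherever $\ng\zeta\neq0$, and $\int\zeta\,d\pi=0$,
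\begin{equation}\label{eq:flux1}
\frac12\iint\ng\varphi\,\ng\zeta\,dJ=\frac12\iint\ng\varphi\,\ng\zeta\,d\pi\,d\pi=\int\varphi\zeta\,d\pi.
\end{equation}
Next let $c_n=p_3+\dots+p_n\le\frac12$, and define
\[
w^*=\pm\frac{2c_n}{p_np_{n+1}\,\eta}\ \text{ on }B_{n+1}^\pm\times B_n^\pm,\qquad w^*=0\ \text{ elsewhere}.
\]
By \eqref{eq:eta},
\[
C:=\iint(w^*)^2\,dJ\le2\sum_{n\ge3}\frac{(5\cdot4^{-n})^{5/2}}{p_np_{n+1}}<\infty,
\]
since the terms are of order $2^{-n}$. Let $\varphi_n^\pm$ be the mean of $\varphi$ over $B_n^\pm$, so that $\varphi_n^\pm=\varphi(0)+O(4^{-n})$. Summation by parts gives $\sum_nc_n(\varphi_n^\pm-\varphi_{n+1}^\pm)=\sum_np_n(\varphi_n^\pm-\varphi(0))$. Subtracting these two identities, we find
\begin{equation}\label{eq:flux2}
\frac12\iint\ng\varphi\,w^*\,dJ
=\sum_{n\ge3}c_n\big[(\varphi_n^+-\varphi_{n+1}^+)-(\varphi_n^--\varphi_{n+1}^-)\big]
=\int\varphi\zeta\,d\pi.
\end{equation}

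\emph{Step 3: the curves.} For $0\le\varepsilon\le2/C$ put
\[
a_t=\tfrac12e^{-(1+\varepsilon)t},\qquad u_t=1+a_t\zeta,\qquad w_t=-a_t(\ng\zeta+\varepsilon w^*).
\]
By \eqref{eq:flux1} and \eqref{eq:flux2}, the curve $\rho_t=u_t\pi$ solves \eqref{eq:ce} with flux $w_tJ$. The pairs of points on opposite sides of the origin have $J$-measure $\frac12$, and $\Ent(u_t)=\frac12h(1+a_t)+\frac12h(1-a_t)$. Hence
\[
\Fis(u_t)=\frac{a_t}2\log\frac{1+a_t}{1-a_t}\ge a_t^2,\qquad-\frac d{dt}\Ent(u_t)=(1+\varepsilon)\Fis(u_t).
\]
The functions $\ng\zeta$ and $w^*$ are never both nonzero, and $\hat u_t\ge\frac12$. So \eqref{eq:speed} and \eqref{eq:AI} give
\[
|\dot\rho_t|^2\le\Act(u_t,w_t)\le\Fis(u_t)+C\varepsilon^2a_t^2\le(1+2\varepsilon)\Fis(u_t).
\]
Thus $\frac12(|\dot\rho_t|^2+\Fis(u_t))\le-\frac d{dt}\Ent(u_t)$, and \eqref{eq:edi} follows by integration. Different values of $\varepsilon$ give different curves, all starting at $(1+\zeta/2)\pi$.
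\end{proof}

\begin{rem*}
By Proposition \ref{prop:unique}, $\sqrt{\Fis}$ is not an a.e.\ upper gradient in this example. The example therefore also contradicts the chain rule \cite[Prop.~29]{W}, on which the unconditional uniqueness in (W1) rests. The proof of that chain rule mollifies $\pi$, and uses convexity of the action and the Fisher information jointly in all variables, including $\pi$ \cite[Props.~10 and 12]{W}. This convexity does not hold, because $\rho\otimes\pi$ is not linear in the pair $(\rho,\pi)$. For instance, take $\rho_i=\pi_i$ for two mutually singular measures $\pi_1,\pi_2$, with fluxes of finite positive actions $A_1,A_2$. The midpoint of these two triples has action $A_1+A_2$.
\end{rem*}

\subsection{When uniqueness holds}

The first complement shows that the hypothesis in Theorem \ref{thm:main}(ii) is the right one.

\begin{prop}\label{prop:necessary}
Under Assumption \ref{as:full}, statement \textup{(W1)} holds for every $\rho_0$ of finite entropy if and only if $\sqrt{\Fis}$ is an a.e.\ upper gradient in the sense of Definition \ref{def:ug}.
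\end{prop}

The second verifies this hypothesis for nondegenerate reference measures.

\begin{prop}\label{prop:sufficient}
Suppose that Assumption \ref{as:full} holds and $\pi=p\,dx$, where $p$ and $1/p$ are locally bounded. Then $\sqrt{\Fis}$ is an a.e.\ upper gradient. Hence \textup{(W1)} holds as stated.
\end{prop}

This covers every $\pi$ proportional to $e^{-V}dx$ with $V$ continuous, on $\mathbb{R}^d$ or $\mathbb{T}^d$. In particular it covers the nonlocal Fokker--Planck equations of \cite[Ex.~36]{W}.

\appendix

\section{Deferred proofs}\label{sec:deferred}

Assumption \ref{as:full} is in force in this appendix. Here, and nowhere else, we use Erbar's description of the metric speed.

\begin{fact}[{\cite[Prop.~4.9]{E}}]\label{fact:tangent}
Every AC curve solves \eqref{eq:ce} with a flux such that $\Act(\rho_t,\bv_t)=|\dot\rho_t|^2$ for a.e.\ $t$.
\end{fact}

Erbar works on $\mathbb{R}^d$, and the framework is adapted to the torus in \cite{FSV}. We use his result in the form recorded for the present setting in \cite[Fact~18]{W}. Both proofs below start by averaging in time, a standard device for chain rules (compare \cite{EPSS,W}).

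\begin{lem}[Time averages]\label{lem:average}
Let $\rho_t=u_t\pi$ be admissible on $[0,T]$, with flux $w_tJ$ as in Fact \ref{fact:tangent}. For $0<\sigma<T$ and $0\le t\le T-\sigma$, let $u^\sigma_t$ and $w^\sigma_t$ be the averages of $u_r$ and $w_r$ over $r\in[t,t+\sigma]$. Then:
\begin{enumerate}
\item[(i)] $u^\sigma_t\pi$ solves \eqref{eq:ce} with flux $w^\sigma_tJ$, the quantities $\Fis(u^\sigma_t)$ and $\Act(u^\sigma_t,w^\sigma_t)$ are bounded in $t$, and $\Ent(u^\sigma_t)$ is finite and continuous in $t$;
\item[(ii)] $\rho$ satisfies \eqref{eq:ug}, provided that for all $\sigma$ and all $s<t$,
\begin{equation}\label{eq:ugsigma}
|\Ent(u^\sigma_s)-\Ent(u^\sigma_t)|\le\int_s^t\sqrt{\Fis(u^\sigma_r)\,\Act(u^\sigma_r,w^\sigma_r)}\,dr.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{eq:ce} is linear. By Jensen's inequality, $\Ent(u^\sigma_t)$, $\Fis(u^\sigma_t)$ and $\Act(u^\sigma_t,w^\sigma_t)$ are at most the averages over $[t,t+\sigma]$ of $\Ent(\rho_r)$, $\Fis(\rho_r)$ and $|\dot\rho_r|^2$, respectively. The curve $u^\sigma_t$ is continuous in $L^1(\pi)$. It is dominated by $U=\sigma^{-1}\int_0^Tu_r\,dr$, and $h(U)\in L^1(\pi)$ by Jensen's inequality. Dominated convergence now gives the continuity of the entropy, which proves (i).

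As $\sigma\to0$, the Jensen bound and lower semicontinuity give $\Ent(u^\sigma_t)\to\Ent(\rho_t)$ at every Lebesgue point of $t\mapsto\Ent(\rho_t)$. The averages of $\Fis(\rho_r)$ and $|\dot\rho_r|^2$ converge in $L^1(s,t)$, so their square roots converge in $L^2(s,t)$. Hence \eqref{eq:ugsigma} passes to the limit and gives \eqref{eq:ug}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
One direction is Theorem \ref{thm:main}. For the other, assume that (W1) holds for every initial measure of finite entropy. Let $\mu$ be an AC curve whose speed and Fisher information are bounded and whose entropy is finite and continuous. We claim that
\begin{equation}\label{eq:young}
\Ent(\mu_s)-\Ent(\mu_t)\le\Dis_s^t(\mu)\qquad\text{for all }s<t.
\end{equation}

Suppose not. Then the continuous function $F(r)=\Ent(\mu_r)+\Dis_s^r(\mu)$ has $F(t)<F(s)$. Let $r_0<t$ be its last maximum point in $[s,t]$. For each $r\in(r_0,t]$, choose $\tau>0$ with $\frac\tau2\Fis(\mu_r)\le F(r_0)-F(r)$. Form a curve which follows $\mu$ from $\mu_{r_0}$ to $\mu_r$, rests there for time $\tau$, and then follows the semigroup. By the choice of $r_0$ and $\tau$, and by Theorem \ref{thm:main}(i), this curve satisfies \eqref{eq:edi} at all times.

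By (W1), all these curves coincide. Comparing $r<t$ with $r=t$ shows that $\mu$ is constant on a right neighbourhood of each $r\in(r_0,t)$. Being continuous, $\mu$ is constant on $[r_0,t]$. But then $F(t)\ge F(r_0)$, a contradiction. This proves \eqref{eq:young}.

Applying \eqref{eq:young} to linear reparametrizations of $\mu$, in both directions of time, gives
\[
|\Ent(\mu_s)-\Ent(\mu_t)|\le\frac12\int_s^t\big(\lambda|\dot\mu_r|^2+\lambda^{-1}\Fis(\mu_r)\big)\,dr\qquad(\lambda>0).
\]
So $\Ent(\mu_r)$ is Lipschitz in $r$. Differentiating and taking the infimum over rational $\lambda$, we find $|\frac d{dr}\Ent(\mu_r)|\le\sqrt{\Fis(\mu_r)}\,|\dot\mu_r|$ a.e. By Lemma \ref{lem:average}(i) and \eqref{eq:speed}, this applies to $\mu_r=u^\sigma_r\pi$ and yields \eqref{eq:ugsigma}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sufficient}]
We prove \eqref{eq:ugsigma}. Fix $n$, and let $\beta(r)=\max\{-n,\min\{\log r,n\}\}$, a bounded Lipschitz function on $[0,\infty)$. For every $f\ge0$ we have
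\begin{equation}\label{eq:beta}
|\ng\beta(f)|^2\,\hat f\le\Lambda\big(f(x),f(y)\big).
\end{equation}
Let $u$ be a probability density, let $\Fis(u)$ and $\Act(u,w)$ be finite, and let $g\in L^1(\pi)$. Suppose that
\begin{equation}\label{eq:static}
\int\varphi g\,d\pi=\frac12\iint\ng\varphi\,w\,dJ
\end{equation}
for all $\varphi\in C_c^\infty(X)$. Steps 1 and 2 extend this identity to $\varphi=\beta(u)$.

\emph{Step 1: localization.} Put $N(\varphi)^2=\frac12\iint|\ng\varphi|^2\hat u\,dJ$, so that $N(\beta(u))^2\le\Fis(u)$ by \eqref{eq:beta}. Identity \eqref{eq:static} is preserved under a.e.\ limits $\varphi_j\to\varphi$ along which $\|\varphi_j\|_\infty+N(\varphi_j)$ is bounded. Indeed, $\sqrt{\hat u}\,\ng\varphi_j$ then converges weakly in $L^2(J)$, and $w/\sqrt{\hat u}\in L^2(J)$.

Let $\chi\in C_c^\infty(X)$ have support $K$, with $0\le\chi\le1$ and $|\nabla\chi|\le1$. For bounded $f$, the product rule gives
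\[
|\ng(\chi f)|\le1_{K\times K}|\ng f|+\|f\|_\infty(1\wedge|x-y|),
\]
and so by \eqref{eq:M},
\begin{equation}\label{eq:cutoff}
N(\chi f)^2\le\iint_{K\times K}|\ng f|^2\,\hat u\,dJ+M\|f\|_\infty^2.
\end{equation}
In particular, $N(\chi\beta(u))$ is bounded independently of $\chi$. Letting $\chi\to1$, we see that it suffices to prove \eqref{eq:static} for $\varphi=\chi\beta(u)$ with $\chi$ fixed.

\emph{Step 2: mollification.} The two uses of Jensen's inequality below follow the idea of \cite[Prop.~2.8]{E}; the measure $\pi$ is not mollified. Since $1/p$ is locally bounded, $u\in L^1_{\mathrm{loc}}(dx)$. Let $k_\epsilon$ be an even, nonnegative, smooth mollifier supported in the ball of radius $\epsilon<\delta\wedge1$, with $\delta$ as in Assumption \ref{as:full}(d). Put
\[
u_\epsilon=k_\epsilon*u,\qquad f_\epsilon=k_\epsilon*\beta(u_\epsilon).
\]
Then $\chi f_\epsilon\in C_c^\infty(X)$ and $|f_\epsilon|\le n$. Also $f_\epsilon\to\beta(u)$ in $L^1_{\mathrm{loc}}(dx)$, hence a.e.\ along a subsequence. Writing $K_j$ for the closed $j$-neighbourhood of $K$, we have
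\begin{align*}
\iint_{K\times K}|\ng f_\epsilon|^2\,\hat u\,\eta\,dx\,dy
&\le S\iint_{K_1\times K_1}|\ng\beta(u_\epsilon)|^2\,\widehat{u_\epsilon}\,\eta\,dx\,dy\\
&\le S\iint_{K_1\times K_1}\Lambda\big(u_\epsilon(x),u_\epsilon(y)\big)\,\eta\,dx\,dy\\
&\le S^2\iint_{K_2\times K_2}\Lambda\big(u(x),u(y)\big)\,\eta\,dx\,dy.
\end{align*}
For the first line, use convexity of the square, translate $(x,y)$ by $(z,z)$, apply (d), and then use concavity of $\theta$ in the form $\int k_\epsilon(z)\,\hat u(x+z,y+z)\,dz\le\widehat{u_\epsilon}(x,y)$. The second line is \eqref{eq:beta}. The third uses convexity of $\Lambda$, another translation, and (d).

On $K_2\times K_2$ the measures $J$ and $\eta\,dx\,dy$ are comparable, and $\Fis(u)<\infty$. So \eqref{eq:cutoff} bounds $N(\chi f_\epsilon)$ uniformly in $\epsilon$. By Step 1, \eqref{eq:static} holds for $\beta(u)$. The Cauchy--Schwarz inequality then gives
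\begin{equation}\label{eq:cs}
\Big|\int\beta(u)\,g\,d\pi\Big|\le\sqrt{\Fis(u)\,\Act(u,w)}.
\end{equation}

\emph{Step 3: the chain rule.} In the setting of Lemma \ref{lem:average}, the function $r\mapsto u^\sigma_r(x)$ is absolutely continuous for a.e.\ $x$, with derivative $g_r=(u_{r+\sigma}-u_r)/\sigma$. By \eqref{eq:ce}, the triple $(u^\sigma_r,w^\sigma_r,g_r)$ satisfies \eqref{eq:static} for a.e.\ $r$. Let $h_n(r)=\int_1^r\beta$. By Fubini's theorem and \eqref{eq:cs},
\[
\Big|\int\big(h_n(u^\sigma_t)-h_n(u^\sigma_s)\big)\,d\pi\Big|
=\Big|\int_s^t\!\!\int\beta(u^\sigma_r)\,g_r\,d\pi\,dr\Big|
\le\int_s^t\sqrt{\Fis(u^\sigma_r)\,\Act(u^\sigma_r,w^\sigma_r)}\,dr.
\]
As $n\to\infty$ we have $h_n\uparrow h$, and \eqref{eq:ugsigma} follows by monotone convergence.
\end{proof}

\end{document}
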